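\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\diver}{\mathrm{div}}
\newcommand{\supp}{\mathrm{supp}\,}

\begin{document}

\title{\textbf{Almost harmonic functions and a short proof of the splitting
theorem under spectral Ricci bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the spectral splitting theorem of Catino, Mari,
Mastrolia \& Roncoroni, in both of its ranges. On any complete manifold with two
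ends, a Dirichlet problem produces almost harmonic functions whose gradient is
controlled in $L^1$. Under a spectral Ricci bound, the integrated Bochner formula
forces them to converge to a function with parallel gradient. The proof uses no
positive solution of the Schr\"odinger operator, no minimizing curve or
hypersurface, and not even Cheeger \& Gromoll's theorem.
\end{abstract}

\noindent\textbf{MSC2020}: 53C21, 53C24.

\noindent\textbf{Keywords:} Splitting, spectral Ricci bounds, Bochner formula, ends.

\section{Introduction}

By Cheeger \& Gromoll's theorem \cite{chgr}, a complete manifold with
$\Ric\ge0$ and at least two ends is a Riemannian cylinder. The same conclusion
can survive when negative curvature is allowed, provided it is dominated by the
Dirichlet energy. One says that $(M,g)$ has a \emph{spectral Ricci lower bound}
if, for some function $V$ and some constant $\beta>0$,
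\begin{equation}\label{eq_spectral}
\Ric\ge-\beta Vg,\qquad
\int_M V\phi^2\le\int_M|\nabla\phi|^2\quad\forall\,\phi\in\lip_c(M).
\end{equation}
The second condition is the inequality $-\Delta-V\ge0$. Stable minimal
hypersurfaces of non-negatively curved spaces are the motivating examples.

Li \& Wang \cite{liwang} studied the ends of such manifolds by means of harmonic
functions. Their rigidity results, and the refinement by Cheng \& Zhou
\cite{chengzhou}, require additional hypotheses on $V$ at infinity. The
following theorem of Catino, Mari, Mastrolia \& Roncoroni
\cite[Theorem 1.1]{cmmr} is the subject of this note. All manifolds are connected.

\begin{theorem}\label{teo_main}
Let $(M^n,g)$, $n\ge3$, be complete and satisfy \eqref{eq_spectral} with $V$
continuous. Suppose that one of the following holds:
\begin{itemize}
\item[(A)] $0<\beta<\frac{4}{n-1}$;
\item[(B)] $0<\beta<\frac{n-1}{n-2}$ and $V_+$ has compact support.
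\end{itemize}
If $M$ has at least two ends, then $V\equiv0$ and $M$ is isometric to a product
$\R\times P$, where $P$ is compact and $\Ric_P\ge0$.
\end{theorem}

\subsection*{Earlier proofs}

The proofs we know of start from a positive function $u$ with $\Delta u+Vu\le0$,
and study a variational problem weighted by a power of $u$.
\begin{itemize}
\item Catino, Mari, Mastrolia \& Roncoroni \cite{cmmr} construct a line in a
possibly incomplete conformal metric. They combine its second variation with the
criticality theory of Schr\"odinger operators to get $V\equiv0$, and then apply
\cite{chgr}. To our knowledge this is the only previous proof of case (B).
\item Antonelli, Pozzetta \& Xu \cite{apx} proved case (A) independently, using
$\mu$-bubbles and a surface-capturing argument, followed by \cite{chgr}. They
also showed that $\frac4{n-1}$ is sharp.
\item Hong \& Wang gave two further proofs of case (A). The first \cite{hw1}
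deforms the weight near a minimizing curve. The second \cite{hw2}, the shortest
we know of, constructs a weighted line and proves a Laplacian comparison theorem
for the weighted distance, in the viscosity sense. The strong maximum principle
then shows that the weighted Busemann functions are harmonic, and Bochner's
formula concludes.
\end{itemize}
These methods also give results that we do not pursue: splitting in the presence
of a weighted line \cite{hw2}, and criticality \cite{cmmr} or warped product
structures \cite{mp,swz} at the endpoint values of $\beta$.

\subsection*{Our approach}

We go back to the Bochner technique of Schoen \& Yau \cite{sy} and Li \& Wang
\cite{liwang}. To motivate the argument, let $f$ be harmonic and without critical
points. Then $\phi=|\nabla f|^{1/2}$ satisfies
\[
\Delta\phi^2\ge\frac{4}{n-1}|\nabla\phi|^2-\beta V\phi^2 .
\]
In case (A) this can be played against \eqref{eq_spectral}, at the price of a
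cut-off error $R^{-2}\int_{B_{2R}}|\nabla f|$. The obstacle is that, for the
harmonic functions attached to the ends of $M$, no suitable bound on this error
is available a priori.

We remove the obstacle by solving instead
\begin{equation}\label{eq_intro}
\Delta f+\eps\theta|\nabla f|=0,\qquad \eps=1/R,
\end{equation}
where, outside a compact set, $\theta$ equals $1$ on one end and $-1$ on the
others. Multiplying by $\theta$ and integrating gives $\int|\nabla f|\le CR$,
with no curvature assumption. The cut-off error and the error due to
$\Delta f\ne0$ are then both $O(1/R)$. Case (B) comes out of the same
computation with a different exponent.

Equation \eqref{eq_intro} is a \emph{spacetime harmonic equation} in the sense of
Hirsch, Kazaras \& Khuri \cite{hkk}, whose work builds on Stern's idea \cite{stern}
of dividing Bochner's formula by $|\nabla f|$. Together with Zhang, they used it
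to bound the width of bands under pointwise Ricci bounds \cite{hkkz1} and under
spectral scalar curvature bounds \cite{hkkz2}; these are the closest works in
method. A small potential with opposite signs on the ends appears in the
$\mu$-bubble arguments of \cite{zhu,apx}. In case (B), the exponent
$\frac{n-2}{n-1}$ is that of \cite{liwang}, and our truncation of $|\nabla f|$
parallels the truncation of $u$ in \cite{cmmr}. What we believe to be new is the
use of the resulting $L^1$ bound in place of hypotheses at infinity.

\medskip

Section \ref{sec_almost} constructs the functions $f$. Section \ref{sec_bochner}
estimates their Hessian and proves Theorem \ref{teo_main}.

\section{Almost harmonic functions}\label{sec_almost}

A \emph{domain} will be a connected, relatively compact open subset of $M$ with
smooth, non-empty boundary. Besides the Poincar\'e inequality and Rellich's
theorem, we use the following textbook facts on a domain $\Omega$. Fix $p>n$ and
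$\theta\in C^\infty(\overline\Omega)$.
\begin{itemize}
\item[(E1)] For $F\in L^p(\Omega)$, the problem $\Delta v=F$,
$v|_{\partial\Omega}=\theta$ has a unique solution in $W^{2,p}(\Omega)$, which
depends continuously on $F$. If $F$ is H\"older continuous on $\overline\Omega$,
then $v\in C^2(\overline\Omega)$ \cite[Theorems 9.15, 9.19]{gt}.
\item[(E2)] If $v\in C^2(\overline\Omega)$ and $|\Delta v|\le|\nabla v|$, then $v$
solves a linear equation $\Delta v+\langle Z,\nabla v\rangle=0$ with $|Z|\le1$.
Hence $v$ attains its extrema on $\partial\Omega$, and if
$v|_{\partial\Omega}=\theta$ then
$\|v\|_{W^{2,p}}\le C_\Omega(\|v\|_{L^\infty}+\|\theta\|_{W^{2,p}})$
\cite[Theorems 3.5, 9.13]{gt}.
\item[(E3)] For $v$ as in (E2), with mean value $\bar v$, and for
$K'\subset\Omega$ compact, the interior estimates \cite[Theorems 9.11, 9.20]{gt}
and the Poincar\'e inequality give constants depending only on $K'$ and $\Omega$
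such that
\[
\max_{K'}|\nabla v|\le C\int_\Omega|v-\bar v|\le C_0\int_\Omega|\nabla v|.
\]
This is needed only in case (B).
\end{itemize}

The next proposition involves no curvature assumption.

\begin{proposition}\label{prop_L1}
Let $M$ be complete with at least two ends. There are a compact set $K$ and a
constant $C$ such that, for each $\eps\in(0,1]$ and each domain $\Omega\supset K$,
some non-constant $f\in C^2(\overline\Omega)$ satisfies
\begin{equation}\label{eq_L1}
|\Delta f|\le\eps|\nabla f|\quad\text{on }\Omega,\qquad
\int_\Omega|\nabla f|\le\frac C\eps\int_K|\nabla f|.
\end{equation}
\end{proposition}

\begin{proof}
Let $E_+,E_-$ be distinct unbounded components of the complement of a compact set
$K_0$. Take $\chi\in C^\infty_c(M,[0,1])$ equal to $1$ near $K_0$, and put
\[
K=\supp\chi,\qquad \theta=1-\chi\ \text{ on }E_+,\qquad
\theta=\chi-1\ \text{ on }M\setminus E_+.
\]
Then $\theta$ is smooth, $|\theta|\le1$, and outside $K$ it is locally constant
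with values $\pm1$. Consider the problem
\begin{equation}\label{eq_dirichlet}
\Delta f+\eps\theta|\nabla f|=0\quad\text{in }\Omega,\qquad
f=\theta\quad\text{on }\partial\Omega.
\end{equation}

Its solvability is known \cite[Section 4]{hkk}; we recall the argument. For
$v\in C^1(\overline\Omega)$, let $Tv$ solve $\Delta(Tv)=-\eps\theta|\nabla v|$
with boundary value $\theta$. By (E1), $T$ is a continuous and compact self-map of
$C^1(\overline\Omega)$. Suppose that $v=\sigma Tv$ with $\sigma\in[0,1]$. Then
$\Delta v=-\sigma\eps\theta|\nabla v|$ is H\"older continuous, so
$v\in C^2(\overline\Omega)$. By (E2), $|v|\le1$ and $\|v\|_{C^1}$ is bounded
independently of $v$ and $\sigma$. By the Leray--Schauder theorem
\cite[Theorem 11.3]{gt}, this bound implies that $T$ has a fixed point $f$. It
solves \eqref{eq_dirichlet}, and $|f|\le1$.

Both $E_+$ and $E_-$ meet $\partial\Omega$, so $f$ is not constant. Since
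$|f|\le1$ in $\Omega$ and $f=\theta=\pm1$ on $\partial\Omega$, the outward normal
derivative satisfies $\theta\,\partial_\nu f\ge0$. Multiplying
\eqref{eq_dirichlet} by $\theta$ and integrating by parts,
\[
\eps\int_\Omega\theta^2|\nabla f|
=\int_\Omega\langle\nabla\theta,\nabla f\rangle
-\int_{\partial\Omega}\theta\,\partial_\nu f
\le\max|\nabla\theta|\int_K|\nabla f|.
\]
As $\theta^2=1$ outside $K$, \eqref{eq_L1} holds with $C=1+\max|\nabla\theta|$.
\end{proof}

\section{Bochner's formula and the splitting}\label{sec_bochner}

Bochner's formula can be written as
\[
\diver\big(\nabla_{\nabla f}\nabla f-\Delta f\,\nabla f\big)
=|\nabla^2f|^2+\Ric(\nabla f,\nabla f)-(\Delta f)^2.
\]
Therefore, for $\zeta\in\lip_c(\Omega)$,
\begin{equation}\label{eq_bochner}
\int\zeta\Big(|\nabla^2f|^2+\Ric(\nabla f,\nabla f)\Big)
=\int\zeta(\Delta f)^2
+\int\big\langle\nabla\zeta,\ \Delta f\,\nabla f-\nabla_{\nabla f}\nabla f\big\rangle.
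\end{equation}
No third derivatives appear in \eqref{eq_bochner}, so by approximation it holds
for every $f\in C^2(\Omega)$.

\begin{proposition}\label{prop_hessian}
Assume \eqref{eq_spectral} and either (A) or (B). Let $f\in C^2(\Omega)$ satisfy
$|\Delta f|\le\eps|\nabla f|$ and, in case (B), $|\nabla f|\le\frac12$ wherever
$V>0$. Then there is $C=C(n,\beta)$ such that, for all $0\le\psi\in\lip_c(\Omega)$,
\begin{equation}\label{eq_hessian}
\int\frac{|\nabla^2f|^2}{1+|\nabla f|}\,\psi^2
\le C\int\big(\eps\psi+|\nabla\psi|\big)^2|\nabla f|.
\end{equation}
\end{proposition}

\begin{proof}
For $\delta\in(0,\frac12)$, write
\[
S=\nabla^2f,\qquad w=\sqrt{|\nabla f|^2+\delta^2},\qquad
\tau=\big(\eps\psi+|\nabla\psi|\big)w.
\]
Then $w\nabla w=\nabla_{\nabla f}\nabla f$, so $|\nabla w|$ is at most the operator
norm of $S$. Each eigenvalue $\lambda$ of the traceless part of $S$ satisfies
$\lambda^2+\frac{\lambda^2}{n-1}\le|S|^2$. Since $\psi|\Delta f|\le\tau$, we obtain
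the Kato inequalities
\begin{equation}\label{eq_kato}
|\nabla w|\le|S|,\qquad \psi|\nabla w|\le\sqrt{\tfrac{n-1}{n}}\,\psi|S|+\tau.
\end{equation}

We shall use $\zeta=a\psi^2$ in \eqref{eq_bochner} and $\phi=m^q\psi$ in
\eqref{eq_spectral}, where
\[
a=\frac{m^{2q-1}}{w},\qquad
(q,m)=\begin{cases}
\big(\frac12,\ w\big)&\text{in case (A)},\\[2pt]
\big(\frac{n-2}{n-1},\ \min\{w,1\}\big)&\text{in case (B)}.
\end{cases}
\]
(In case (A) this is just $\zeta=\psi^2/w$ and $\phi=\psi\sqrt w$.) Since
$\frac12\le q<1$, and $m=w$ wherever $V>0$,
\begin{equation}\label{eq_weights}
\frac1{1+w}\le a\le\frac1w,\qquad m^{2q}\le aw^2,\qquad Vaw^2\le Vm^{2q}.
\end{equation}
Where $m=w$ we have $a=w^{2q-2}$. Elsewhere $a=1/w$ and $m$ is constant. Hence,
almost everywhere, $w|\nabla a|\le a|S|$, $|\nabla m^q|\le\sqrt a\,|S|$ and
\begin{equation}\label{eq_kappa}
-w\langle\nabla a,\nabla w\rangle+\beta|\nabla m^q|^2\le\kappa\,a|\nabla w|^2,
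\qquad \kappa=\max\{1,\ 2-2q+\beta q^2\}.
\end{equation}
The bounds on $\beta$ enter only through the inequality
\begin{equation}\label{eq_gap}
\kappa<\frac{n}{n-1}.
\end{equation}
Indeed, $\kappa=1+\frac\beta4$ in case (A), while in case (B) we have $\beta q<1$
and so $2-2q+\beta q^2<2-q=\frac n{n-1}$.

Put $\zeta=a\psi^2$ in \eqref{eq_bochner}. Recall that $|\Delta f|\le\sqrt n|S|$,
and that both $\psi|\Delta f|$ and $w|\nabla\psi|$ are at most $\tau$. Thus each
term on the right containing $\Delta f$ or $\nabla\psi$ is bounded by
$Ca\psi|S|\tau$, and
\begin{equation}\label{eq_one}
\int a\psi^2\Big(|S|^2+\Ric(\nabla f,\nabla f)\Big)
\le-\int\psi^2w\langle\nabla a,\nabla w\rangle+C\int a\psi|S|\tau.
\end{equation}
Next, by \eqref{eq_weights} and $w\ge\delta$,
\[
-a\psi^2\,\Ric(\nabla f,\nabla f)\le\beta Va\psi^2(w^2-\delta^2)
\le\beta V\phi^2+\beta\delta|V|\psi^2,
\]
and $|\nabla\phi|\le\psi|\nabla m^q|+\sqrt a\,\tau$. Therefore \eqref{eq_spectral}
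gives
\begin{equation}\label{eq_two}
-\int a\psi^2\,\Ric(\nabla f,\nabla f)
\le\beta\int\Big(\psi^2|\nabla m^q|^2+2a\psi|S|\tau+a\tau^2+\delta|V|\psi^2\Big).
\end{equation}
Adding \eqref{eq_one} and \eqref{eq_two}, and using \eqref{eq_kappa} and then
\eqref{eq_kato}, we get
\[
\Big(1-\kappa\,\frac{n-1}{n}\Big)\int a\psi^2|S|^2
\le C\int\Big(a\psi|S|\tau+a\tau^2+\delta|V|\psi^2\Big).
\]
The coefficient on the left is positive by \eqref{eq_gap}, so Young's inequality
absorbs the term $a\psi|S|\tau$. By the bounds on $a$ in \eqref{eq_weights},
\[
\int\frac{|S|^2}{1+w}\,\psi^2
\le C\int\big(\eps\psi+|\nabla\psi|\big)^2w+C\delta\int|V|\psi^2 .
\]
Letting $\delta\to0$ proves \eqref{eq_hessian}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_main}]
Let $K$ be as in Proposition \ref{prop_L1}. Fix a domain $U$ containing $K$ and,
in case (B), $\supp V_+$. Let $r$ be the distance from a fixed point, and
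$B_j=\{r<j\}$. For $j$ so large that $U\subset B_j$, let $f_j$ be given by
Proposition \ref{prop_L1} with $\eps=1/j$ on a domain
$\Omega_j\supset\overline{B_{2j}}$. As $f_j$ is not constant, \eqref{eq_L1} shows
that $\int_K|\nabla f_j|>0$. After rescaling and adding a constant, we may
therefore assume that
\[
\int_Uf_j=0,\qquad \int_U|\nabla f_j|=c,
\]
with $c>0$ independent of $j$. In case (A) take $c=1$. In case (B) take $c$ so
small that, by (E3) on $U$, $|\nabla f_j|\le\frac12$ on $\supp V_+$. Then
Proposition \ref{prop_hessian} with $\psi=\min\{1,(2-r/j)_+\}$, together with
\eqref{eq_L1}, yields
\begin{equation}\label{eq_small}
\int_{B_j}\frac{|\nabla^2f_j|^2}{1+|\nabla f_j|}
\le\frac{C}{j^2}\int_{\Omega_j}|\nabla f_j|\le\frac Cj .
\end{equation}

Fix a domain $D\supset U$ and, for large $j$, set $h_j=\int_D|\nabla^2f_j|$. The
Poincar\'e inequality
\[
\int_D|v|\le C_D\Big(\Big|\int_Uv\Big|+\int_D|\nabla v|\Big),
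\]
applied to $v=|\nabla f_j|$ and to $v=f_j$, gives
$\|f_j\|_{W^{2,1}(D)}\le C_D(1+h_j)$. By \eqref{eq_small} and the Cauchy--Schwarz
inequality,
\[
h_j^2\le\frac Cj\int_D\big(1+|\nabla f_j|\big)\le\frac{C_D}{j}(1+h_j).
\]
Hence $h_j\to0$, and $\{f_j\}$ is bounded in $W^{2,1}(D)$. By Rellich's theorem and
a diagonal argument, a subsequence converges in $W^{1,1}_\loc(M)$ to a function $t$
with $\nabla^2t=0$ in the sense of distributions and $\int_U|\nabla t|=c>0$. In
particular $t$ is harmonic, hence smooth, and $\nabla t$ is a non-zero parallel
field.

Rescale $t$ so that $|\nabla t|=1$. Since $M$ is complete, the flow of $\nabla t$
defines an isometry $\R\times P\to M$, where $P=\{t=0\}$. If $P$ were non-compact,
the complement of $[-R,R]\times P'$ would be connected for every $R$ and every
compact $P'\subset P$, and $M$ would have one end. So $P$ is compact. From
$0=\Ric(\nabla t,\nabla t)\ge-\beta V$ we get $V\ge0$, and \eqref{eq_spectral}
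with $\phi=\min\{1,(2-|t|/R)_+\}$ gives
\[
\int_{\{|t|\le R\}}V\le\frac{2\,\mathrm{vol}(P)}{R}\qquad\text{for all }R>0.
\]
Thus $V\equiv0$. Consequently $\Ric\ge0$, and so $\Ric_P\ge0$.
\end{proof}

\begin{remark}
In case (A) the proof works unchanged for $n=2$. With $V\equiv0$, it gives a
proof of the two-ended case of Cheeger \& Gromoll's theorem that uses neither
lines nor Laplacian comparison.
\end{remark}

\end{document}
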